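\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,setspace}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{example}{\bf Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\bigskip}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{{\bf v}}
\allowdisplaybreaks

\begin{document}
\title{Capping competition:\\ Optimal tournament rewards without the first-order approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize optimal tournaments at every level of noise, without assuming that first-order conditions identify an equilibrium. Agents are identical and the budget is fixed. Noise belongs to a class that includes the normal, logistic and Gumbel distributions. With loss neutral agents, the best rank-order schedule that supports a symmetric pure equilibrium has equal top prizes and at most one smaller prize. The best monotone pay scheme is winner-take-all with a minimum standard and a cap on the output that counts. For a class of costs that includes the quadratic, this scheme is optimal across all equilibria, mixed and asymmetric ones included. We extend the results in part to loss averse agents and show that, once large deviations matter, loss aversion can make optimal prizes less equal.
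\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

In this paper, we ask how a principal with a fixed budget should reward competing agents when output measures effort with noise, and the noise can be of \emph{any size}. We use the tournament model of \cite{Lazear-Rosen:1981} and require the effort that the principal implements to withstand all deviations, large as well as small.

Most of what is known about this problem comes from the \emph{first-order approach}, which maximizes the marginal benefit of effort and assumes that noise is large enough for the resulting effort to be an equilibrium. Under light-tailed noise, it leads to winner-take-all prizes \citep{Drugov-Ryvkin:2020}, supplemented by a minimum standard if output is contractible \citep{Drugov-et-al:2024}. \cite{Ryvkin-Wu:2024} use it to show that loss aversion calls for more prize sharing. It has long been understood that the approach fails when noise is small \citep{Nalebuff-Stiglitz:1983}: an agent would rather give up, or work much harder and make sure of winning. Models with little or no noise give nearly the opposite advice, namely to reward everyone but the worst performer \citep{Fang-et-al:2020,Letina-et-al:2023}. Between these extremes, the optimal tournament has been found only in special cases.

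We have two main results. Both concern loss neutral agents and a class of noise distributions that includes the normal, the logistic, and the Gumbel distribution underlying Tullock contests.

First, for any cost function, the optimal rank-order schedule is described by a single number, a \emph{ceiling} on individual prizes. The principal pays the ceiling to the best performer, then to the second best, and so on until the money runs out. With quadratic costs, the optimal ceiling solves one equation. As noise falls, the ceiling declines continuously and the number of prizes takes every value from one to the number of agents.

Second, suppose pay can depend on outputs in any way, provided no agent is penalized for producing more. Then it is optimal to set a minimum \emph{standard}, to disregard output above a \emph{cap}, and to give the budget to the best qualifying agent, splitting it in case of a tie. For a class of costs that includes all powers with exponent at least two, no equilibrium of any such pay scheme, whether mixed or asymmetric, yields more expected effort. With quadratic costs, the cap is redundant when noise is large and indispensable when it is small. As noise vanishes, optimal effort approaches the most that the budget can compensate, whereas symmetric pure equilibrium effort without the cap approaches zero.

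For intuition, compare two prize schedules that give the same expected pay and the same marginal incentive in equilibrium. The first-order approach cannot tell them apart. However, money at the very top tempts an agent to make a large upward deviation, and money at the bottom protects an agent who shirks. A ceiling moves money from both ends to the middle, and we show that it lowers the return to \emph{every} deviation at once. Thus, we never need to find out which incentive constraint binds, which is the usual obstacle to dispensing with the first-order approach. The cap and the standard work in the same way.

We then turn to loss aversion. When prizes are identical and indivisible, a version of the standard-and-cap rule is optimal over the whole range of loss aversion considered by \cite{Ryvkin-Wu:2024}. With a divisible budget, ceilings remain optimal for weak loss aversion. The conclusion that loss aversion equalizes prizes, however, depends on the first-order approach. Loss aversion discourages a gamble for first place, and can therefore make winner-take-all optimal where loss neutral agents would have to be offered a second prize.

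\paragraph{Related literature} The closest precursor of our first result is \cite{Schweinzer-Segev:2012}. They solve the prize allocation problem for symmetric Tullock contests and construct prizes that dampen effort when winner-take-all has no pure equilibrium. Their setting corresponds to Gumbel noise and a particular family of costs.

Our second result connects two known extremes. Under the first-order approach, \cite{Kirkegaard:2023} and \cite{Drugov-et-al:2024} obtain winner-take-all with a standard. When effort is observed precisely enough, \cite{Letina-et-al:2023} obtain an all-pay contest with a cap; their model also allows for risk aversion. With a continuum of agents, \cite{Morgan-et-al:2022} show that a more accurate ranking can reduce output, and \cite{Valvassori:2026} finds that prizes should be assigned at random above a threshold when noise is small. A reserve combined with a saturation level also appears in \cite{Elkind-et-al:2021}, where there is no noise and the cap reflects the designer's objective. To our knowledge, the problem with finitely many agents and an arbitrary level of noise has not been solved before.

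Prize design under loss aversion is studied by \cite{Fu-et-al:2021} for Tullock contests, by \cite{Ryvkin-Wu:2024} for general noise, and by \cite{Ryvkin-Wu:2026} for contests without noise. The last paper notes that endogenous participation can upset the equalizing effect of loss aversion. In our reversal participation is automatic, and the binding deviation is upward.

Our method is borrowed from statistics. Minimizing the return to all deviations, given the level and slope of expected pay, is analogous to constructing a uniformly most powerful unbiased test, which \cite{Karlin:1957} does for P\'olya type 3 families. We use the crossing criterion of \cite{Karlin-Novikoff:1963} and the elementary half of the feasibility condition of \cite{Border:1991}. Our cap is a pooling interval of the kind studied by \cite{Kleiner-et-al:2021}. \cite{Jewitt:1988}, \cite{Kirkegaard:2017} and \cite{Chade-Swinkels:2020} use related tools to establish when the first-order approach is valid. We use them to find the optimum when it is not.

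\bigskip

Section \ref{sec:model} describes the model, and Section \ref{sec:equilibrium} the equilibrium conditions. Sections \ref{sec:prizes} and \ref{sec:schemes} contain the two main results. Section \ref{sec:loss} adds loss aversion, and Section \ref{sec:conclusions} discusses what remains open. Proofs are in Appendix \ref{app}.

\section{The model}
\label{sec:model}

Each of $n\ge2$ identical agents chooses an effort $x_i\ge0$ at cost $c(x_i)$, and the choices are simultaneous. The function $c$ is continuous and strictly increasing, with $c(0)=0$ and $\bar x=c^{-1}(1)<\infty$. It need not be convex or differentiable. Output is $Y_i=x_i+\sigma\epsilon_i$, where $\sigma>0$ measures the size of noise and the shocks $\epsilon_i$ are i.i.d.\ with distribution $F$, density $f$ and survival function $\bar F=1-F$.

A \emph{pay scheme} is a measurable map $w:\R^n\to\R^n_+$ from outputs to payments such that $\sum_iw_i\le1$ and each $w_i$ is nondecreasing in agent $i$'s own output. Monotonicity means that no one gains by destroying output. A \emph{prize schedule} is a vector $\bv$ with $v_1\ge\dots\ge v_n\ge0$ and $\sum_rv_r=1$; it pays $v_r$ for the $r$-th highest output. The principal maximizes expected total effort and can select the equilibrium.

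Preferences are as in \cite{Ryvkin-Wu:2024}, who use the choice-acclimating expectations of \cite{Koszegi-Rabin:2007}. The utility from effort $x_i$ and random pay $w_i$ can be written as
\begin{align}
\label{utility}
\int_0^\infty g\big(\Pr(w_i>z)\big)\dd z-c(x_i),\qquad g(p)=p-\theta p(1-p),
\end{align}
where $\theta\in[0,1]$ measures loss aversion. Note that $g$ is increasing. For $\theta=0$, utility is expected pay less cost. Agents always participate, but may exert zero effort. Efforts above $\bar x$ are strictly dominated.

We assume that $f$ is positive and twice continuously differentiable on $\R$, with $f'$ and $f''$ integrable. Define the score and the likelihood ratio of a shift $\Delta$ by
\[
\ell(t)=-\frac{f'(t)}{f(t)},\qquad L_\Delta(t)=\frac{f(t-\Delta)}{f(t)}.
\]
Noise is \emph{regular} if $\ell$ is strictly increasing and, for every $\Delta$, $L_\Delta$ is a convex function of $\ell$. \textbf{We assume regularity throughout.}\footnote{Given that $\ell$ is strictly increasing, it suffices that the kernel $f(t-\Delta)$ be totally positive of order three \citep{Karlin:1968}. Take the $3\times3$ determinant with shifts $0,\delta,\Delta$, divide by $\delta$, and let $\delta\downarrow0$. This gives $\det[1,\ell(t_j),L_\Delta(t_j)]_{j=1}^3\ge0$ for $t_1<t_2<t_3$, which is the required convexity.} Noise is \emph{strictly regular} if, in addition, $f''/f$ and all $L_\Delta$ with $\Delta\ne0$ are strictly convex functions of $\ell$. Neither condition involves $\sigma$.

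\begin{example}[standard distributions]
The following distributions are strictly regular.
\[
\begin{array}{lccc}
 & \ell(t) & L_\Delta & f''/f\\[2pt]
\text{Normal} & t & \exp(\Delta\ell-\Delta^2/2) & \ell^2-1\\[2pt]
\text{Logistic} & 2F(t)-1 & 4e^\Delta[1+\ell+e^\Delta(1-\ell)]^{-2} & (3\ell^2-1)/2\\[2pt]
\text{Gumbel, }F(t)=e^{-e^{-t}} & 1-e^{-t} & \exp[\Delta+(e^\Delta-1)(\ell-1)] & \ell^2+\ell-1
\end{array}
\]
\end{example}

\section{The equilibrium}
\label{sec:equilibrium}

Consider a pay scheme that treats agents symmetrically, and suppose that all agents but one choose $x^*$. Let $U(\Delta)$ be the first term of (\ref{utility}) for the remaining agent when her effort is $x^*+\sigma\Delta$. Then $x^*$ is a symmetric pure equilibrium if and only if
\begin{align}
\label{IC}
U(\Delta)-U(0)\le c(x^*+\sigma\Delta)-c(x^*)\qquad\text{for all }\Delta\ge-x^*/\sigma.
\end{align}
We call $U(0)$ the \emph{level} and $m=U'(0)$ the \emph{slope} of the scheme. The first-order approach keeps only the condition $m=\sigma c'(x^*)$.

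For $\theta=0$, let $q(t)$ be the agent's \emph{interim pay}, i.e., her expected pay when her output is $x^*+\sigma t$. Then $U=U_q$, where
\begin{align}
\label{Uq}
U_q(\Delta)=\int q(t+\Delta)\dd F(t)=\int qL_\Delta\dd F.
\end{align}
For bounded $q$, this function is twice continuously differentiable, with $U_q'(0)=\int q\ell\dd F$ and $U_q''(0)=\int q\,(f''/f)\dd F$. Since $\int\ell\dd F=0$ and $\ell$ is increasing, the slope is nonnegative whenever $q$ is nondecreasing.

Under a prize schedule, $q=\sum_rv_rb_r$, where $b_r=\binom{n-1}{r-1}F^{n-r}\bar F^{r-1}$ is the probability of rank $r$ given the agent's output. Let $P_r=U_{b_1+\dots+b_r}$ be the probability of rank $r$ or better. For any $\theta$, with $v_{n+1}=0$,
\begin{align}
\label{Uv}
U_\bv(\Delta)=\sum_{r=1}^n(v_r-v_{r+1})\,g(P_r(\Delta)).
\end{align}
This function is linear in $\bv$ and does not depend on $x^*$ or $\sigma$.

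When costs are quadratic, condition (\ref{IC}) reduces to a bound on one number. Define
\begin{align}
\label{Gamma}
\Gamma(\Delta)=\frac{2[U(\Delta)-U(0)-m\Delta]}{\Delta^2},\qquad \Gamma(0)=U''(0),\qquad S=\sup_{\Delta\in\R}\Gamma(\Delta).
\end{align}
The function $\Gamma$ is continuous and vanishes at $\pm\infty$, so $S$ is finite and nonnegative.

\begin{lemma}
\label{lem:quadratic}
Let $c(x)=c_0x^2/2$ and $\theta\in[0,1]$. Then (\ref{IC}) holds if and only if $x^*=m/(c_0\sigma)$ and $S\le c_0\sigma^2$.
\end{lemma}

Our main tool is the following form of the Karlin--Novikoff criterion. It compares two interim pay functions whose difference is $D$.

\begin{lemma}
\label{lem:crossing}
Let $D$ be bounded, with $\int D\dd F=\int D\ell\dd F=0$, and let $T(t)=\int_t^\infty D\dd F$. Suppose there is $t^*\in[-\infty,\infty]$ such that $T\le0$ below $t^*$ and $T\ge0$ above it. Then $\int D\,\varphi(\ell)\dd F\ge0$ for every convex $\varphi$ such that $\varphi(\ell)$ is $F$-integrable. The inequality is strict if $\varphi$ is strictly convex and $D$ is not almost everywhere zero.
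\end{lemma}

By regularity, we can take $\varphi(\ell)=L_\Delta$ for any $\Delta$. Thus, a single crossing condition ranks the returns to all deviations.

\section{How prizes should be allocated across ranks}
\label{sec:prizes}

In this section $\theta=0$, and a prize schedule is called optimal if it supports the highest effort among all symmetric pure equilibria of all prize schedules. For $a\in[\frac1n,1]$, the \emph{ceiling schedule} $\bv[a]$ is given by
\[
v_r[a]=\min\big\{a,\ \max\{0,\,1-(r-1)a\}\big\}.
\]
It awards $\lfloor1/a\rfloor$ prizes of size $a$ and gives any remainder to the next rank. In particular, $\bv^r=\bv[1/r]$ awards $r$ equal prizes. As $a$ falls from $1$ to $\frac1n$, $\bv[a]$ traces the line segments joining $\bv^1,\bv^2,\dots,\bv^n$.

\begin{theorem}
\label{thm:ranks}
For every prize schedule $\bv$ there is a unique $a$ such that $\bv[a]$ has the same slope as $\bv$. For this $a$,
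\[
U_{\bv[a]}(\Delta)\le U_\bv(\Delta)\quad\text{for all }\Delta\in\R,\ \text{with equality at }\Delta=0.
\]
Hence, for any cost function and any $\sigma$, every symmetric pure equilibrium under $\bv$ is also an equilibrium under $\bv[a]$, and some ceiling schedule is optimal.

If noise is strictly regular and $\bv\ne\bv[a]$, then $\Gamma_{\bv[a]}(\Delta)<\Gamma_\bv(\Delta)$ for all $\Delta\in\R$.
\end{theorem}

The replacement of $\bv$ by $\bv[a]$ requires no knowledge of costs. Costs determine only how high the ceiling can be, and in the quadratic case the answer is explicit.

\begin{proposition}
\label{prop:ceiling}
Let $c(x)=c_0x^2/2$. The function $a\mapsto S(\bv[a])$ is continuous and strictly increasing, with $S(\bv[\frac1n])=0$. The schedule $\bv[a^*]$ is optimal, where $a^*$ solves
\[
S(\bv[a^*])=\min\{c_0\sigma^2,\ S(\bv[1])\}.
\]
Under strict regularity, it is the only optimal schedule.
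\end{proposition}

Thus, winner-take-all is optimal exactly when it has a symmetric pure equilibrium. Below that level of noise, $a^*$ is strictly increasing in $\sigma$ and tends to $\frac1n$ as $\sigma\to0$. Every ceiling schedule with $a>\frac1n$ is optimal for some $\sigma$, so the family in Theorem \ref{thm:ranks} cannot be narrowed under strict regularity. Prize sharing arises here without heavy tails, risk aversion or loss aversion. Its purpose is to keep precisely ranked agents from making large deviations.

\section{How pay should depend on output}
\label{sec:schemes}

We keep $\theta=0$ and now allow all pay schemes, including those that treat agents differently. A \emph{standard-and-cap scheme} has two thresholds, $-\infty\le y_0\le y_1\le\infty$. Agents with output below the standard $y_0$ receive nothing. Each of the others is assigned the capped output $\min\{Y_i,y_1\}$, and the budget is divided equally among those whose capped output is highest.

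Write $y_j=x^*+\sigma t_j$, let $W=F^{n-1}$, and put $\Omega(t)=\int_t^\infty W\dd F$. Interim pay under this scheme is
\begin{align}
\label{qhat}
q_{t_0,t_1}(t)=\begin{cases}0,&t<t_0,\\ W(t),&t_0\le t<t_1,\\ \Omega(t_1)/\bar F(t_1),&t\ge t_1.\end{cases}
\end{align}
The last line holds because agents above the cap share the budget whenever there is at least one of them. Under any pay scheme, agents whose shocks exceed $t$ cannot together receive more than the budget. This gives the constraint
\begin{align}
\label{border}
\int_t^\infty q\dd F\le\Omega(t)\qquad\text{for all }t.
\end{align}
We state the next lemma for a general $W$ because Section \ref{sec:loss} uses a different one.

\begin{lemma}
\label{lem:pool}
Let $W:\R\to(0,1]$ be continuous and nondecreasing, and define $\Omega$ and $q_{t_0,t_1}$ from it as above. Let $q$ be bounded, nonnegative and nondecreasing, and suppose it satisfies (\ref{border}). Then there is a function $\hat q$, equal either to some $q_{t_0,t_1}$ or to some $\pi q_{t,t}$ with $\pi\in[0,1]$, such that $U_{\hat q}(\Delta)\le U_q(\Delta)$ for all $\Delta$, with equality at $\Delta=0$.
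\end{lemma}

To cover mixed and asymmetric equilibria, we use the following condition on costs.

\medskip
\noindent\textbf{Condition C.} \emph{The function $c$ is continuously differentiable with $c'(0)=0$. On $(0,\infty)$, $c''$ exists and is positive, nondecreasing and log-concave.}
\medskip

\noindent It holds, for instance, for $c(x)=c_0x^\gamma$ with $\gamma\ge2$ and for $c(x)=e^x-1-x$.

\begin{theorem}
\label{thm:schemes}
Let $\sigma>0$ be arbitrary.

(i) For any cost function, if all agents choose $x^*$ in an equilibrium of some pay scheme, then they also do so in an equilibrium of some standard-and-cap scheme.

(ii) Under Condition C, for every Nash equilibrium of every pay scheme, possibly mixed and asymmetric, some standard-and-cap scheme has a symmetric pure equilibrium with at least the same expected total effort.

(iii) Under Condition C, the maximum of expected total effort over all pay schemes and all Nash equilibria is attained by a symmetric pure equilibrium of a standard-and-cap scheme.
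\end{theorem}

The idea behind part (ii) is that the principal can do the agents' randomizing for them. She can draw a profile of efforts from their equilibrium strategies, shift the observed outputs accordingly, and apply the original scheme. Under Condition C, the simulated scheme supports a common effort that is at least the average of the original ones. Lemma \ref{lem:pool} then replaces it by a scheme with two thresholds.

Let $t_m$ be the mode of $f$. The next result shows when the cap is needed.

\begin{proposition}
\label{prop:cap}
Let $c(x)=c_0x^2/2$.

(i) The optimal thresholds $(t_0,t_1)$ maximize the slope of $q_{t_0,t_1}$ subject to $S\le c_0\sigma^2$. For $\sigma$ large enough, $(t_0,t_1)=(t_m,\infty)$ is optimal.

(ii) Expected effort per agent never exceeds $c^{-1}(\frac1n)$, and optimal effort converges to this bound as $\sigma\to0$.

(iii) In any symmetric pure equilibrium of a prize schedule, or of a scheme with a standard but no cap, effort is at most $K\sigma$, where $K$ depends only on $n$ and $F$.
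\end{proposition}

The last statement in part (i) is the solution of \cite{Drugov-et-al:2024}, and part (ii) is in line with \cite{Letina-et-al:2023}. Theorem \ref{thm:schemes} shows that one family of schemes contains the optimum at both extremes and everywhere in between.

\section{How the results change with loss aversion}
\label{sec:loss}

We now let $\theta\in[0,1]$ and consider symmetric pure equilibria. Suppose first that the budget consists of $k\le n-1$ indivisible prizes of size $\frac1k$, such as promotions or grants, with at most one prize per agent. This is also the form that optimal prizes take in \cite{Ryvkin-Wu:2024}. An \emph{assignment rule} specifies winning probabilities that sum to at most $k$, treat agents symmetrically, and are nondecreasing in own output. A \emph{standard-and-cap rule} gives the prizes to the $k$ highest capped outputs among those that meet the standard, breaking ties at random. If the standard and the cap coincide, we also allow the rule to cancel the whole award with a fixed probability.

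\begin{theorem}
\label{thm:loss}
For any $\theta\in[0,1]$, any cost function and any $\sigma$, every symmetric pure equilibrium of an assignment rule is also an equilibrium of some standard-and-cap rule.
\end{theorem}

The proof uses only that $g$ is increasing, so the result also covers risk aversion and probability weighting. With unequal prizes, loss aversion affects different prize differentials differently, and our result is more limited.

\begin{proposition}
\label{prop:weak}
Suppose noise is strictly regular. There is $\bar\theta>0$, depending only on $n$, $F$ and $\bar x/\sigma$, such that for $\theta\le\bar\theta$ every symmetric pure equilibrium of a prize schedule is also an equilibrium of some ceiling schedule.
\end{proposition}

Under the first-order approach, the optimal number of prizes weakly rises with $\theta$ \citep[Proposition 2]{Ryvkin-Wu:2024}. With all deviations taken into account, it can fall.

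\begin{proposition}
\label{prop:reversal}
Let noise be Gumbel, $c(x)=c_0x^2/2$ and $n\ge5$. For every sufficiently small $\theta>0$, there is a nonempty open interval of values of $\sigma$ for which winner-take-all is the unique optimal prize schedule, although the unique optimal schedule for loss neutral agents has at least two positive prizes.
\end{proposition}

Under winner-take-all, an agent is unlikely to win and so faces little uncertainty. The most tempting deviation is a large increase in effort, which gives her a substantial chance of winning but also exposes her to disappointment. Loss aversion makes this deviation less attractive, and the principal no longer needs a second prize to deter it.

\begin{example}[Gumbel noise, $n=15$]
Numerically, winner-take-all has $S\approx0.078$ at $\theta=0$ and $S\approx0.075$ at $\theta=0.2$, and it has the highest slope in both cases. At $c_0\sigma^2=0.076$, it is therefore optimal for the loss averse agents, but it has no symmetric pure equilibrium with the loss neutral ones. The local second-order condition does not detect this, since $U''(0)\approx0.054$ at $\theta=0$.
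\end{example}

\section{Conclusions}
\label{sec:conclusions}

The first-order approach recommends the steepest available incentives. When output is measured too precisely for these to support an equilibrium, competition has to be limited, and we have shown how best to limit it. A principal who observes only ranks should put a ceiling on prizes. A principal who observes output should keep winner-take-all, but set a standard and cap the output that counts.

Three questions are not settled here. Regularity implies a log-concave density, so heavy-tailed noise is excluded. Theorem \ref{thm:ranks} concerns symmetric pure equilibria; when noise is small and only ranks are observed, mixed equilibria may do better, and Theorem \ref{thm:schemes} only bounds the effort they can generate. Finally, we have not characterized the optimal division of a divisible budget beyond weak loss aversion.

\newpage
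\newpage
\appendix
\section{Proofs}
\label{app}

\begin{proof}{\bf of Lemma \ref{lem:quadratic}}
The function $U$ is nondecreasing, so $m\ge0$. If (\ref{IC}) holds with $x^*>0$, the first-order condition gives $m=c_0\sigma x^*$. If it holds with $x^*=0$, then $m\le0$, and the same equality follows. Given this equality,
\[
\tfrac{c_0}{2}(x^*+\sigma\Delta)^2-\tfrac{c_0}{2}(x^*)^2=m\Delta+\tfrac{c_0}{2}\sigma^2\Delta^2.
\]
Hence $S\le c_0\sigma^2$ says exactly that $U(\Delta)-\frac{c_0}{2}(x^*+\sigma\Delta)^2$ is maximized over $\R$ at $\Delta=0$. For $\Delta<-x^*/\sigma$, this expression is below its value at $-x^*/\sigma$. Maximizing over $\R$ is therefore equivalent to maximizing over $\Delta\ge-x^*/\sigma$.
\end{proof}

\begin{proof}{\bf of Lemma \ref{lem:crossing}}
Let $\psi$ be continuous, $F$-integrable, and monotone on each side of some point. Its total variation between $0$ and $t$ is at most $|\psi(t)|$ plus a constant. We can therefore substitute $\psi(t)=\psi(0)+\int_0^t\dd\psi$ and apply Fubini's theorem. Using $\int D\dd F=0$, we obtain
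\begin{align}
\label{parts}
\int D\psi\dd F=\int T\dd\psi.
\end{align}
Taking $\psi=\ell$ gives $\int T\dd\ell=0$. If $t^*$ is infinite, the continuous function $T$ has one sign, so $T\equiv0$ and $D=0$ almost everywhere. If $t^*$ is finite, take $\psi=\varphi(\ell)$ and let $\varphi'$ be the right derivative. Then
\[
\int D\,\varphi(\ell)\dd F=\int T(t)\big[\varphi'(\ell(t))-\varphi'(\ell(t^*))\big]\dd\ell(t)\ge0,
\]
because the two factors have the same sign. If $\varphi$ is strictly convex and $T\not\equiv0$, the integrand is positive on an interval, and the inequality is strict.
\end{proof}

\begin{proof}{\bf of Theorem \ref{thm:ranks}}
The slope of $\bv$ is $\sum_r\beta_rv_r$, where $\beta_r=\int b_r\ell\dd F$. Since $nb_rf$ is the density of the $r$-th highest of $n$ shocks and $\ell$ is strictly increasing, $\beta_r$ is strictly decreasing in $r$. Also $\sum_r\beta_r=0$. The slopes of the schedules $\bv^r$, namely $A_r=(\beta_1+\dots+\beta_r)/r$, thus satisfy $A_1>\dots>A_n=0$.

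Every schedule is a convex combination $\bv=\sum_r\alpha_r\bv^r$ with $\alpha_r=r(v_r-v_{r+1})$, so its slope lies in $[0,A_1]$. The slope of $\bv[a]$ is continuous and strictly increasing in $a$ and covers this interval. This gives the unique $a$.

Let $\delta=\bv-\bv[a]$ and suppose $\delta\ne0$. Put $k=\lfloor1/a\rfloor$. For $r\le k$, $\delta_r=v_r-a$ is nonincreasing in $r$, and for $r\ge k+2$, $\delta_r=v_r\ge0$. Whatever the sign of $\delta_{k+1}$, the indices with $\delta_r<0$ are therefore consecutive. The nonzero entries of $\delta$ change sign at most twice, and if they do so twice, the pattern is $(+,-,+)$.

The difference in interim pay is
\[
D=\sum_r\delta_rb_r=\bar F^{n-1}\sum_r\delta_r\binom{n-1}{r-1}z^{n-r},\qquad z=F/\bar F.
\]
Here $z$ increases from $0$ to $\infty$ with $t$. By Descartes' rule of signs, $D$ has no more zeros than $\delta$ has sign changes. Both schedules have level $\frac1n$ and they have the same slope, so $\int D\dd F=\int D\ell\dd F=0$. The first equality forces $D$ to change sign. If it did so only once, at $t'$, then $D(\ell-\ell(t'))$ would have one sign and a zero integral, which is impossible.

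Hence $D$ and $\delta$ both change sign exactly twice. The first and last nonzero entries of $\delta$ are then positive, so $D$ has the pattern $(+,-,+)$. Consequently $T(t)=\int_t^\infty D\dd F$ falls from zero, rises, and then falls back to zero, and it satisfies the hypothesis of Lemma \ref{lem:crossing}. Taking $\varphi(\ell)=L_\Delta$ and using (\ref{Uq}) gives $U_\bv(\Delta)\ge U_{\bv[a]}(\Delta)$.

Under strict regularity, this inequality is strict for $\Delta\ne0$, and taking $\varphi(\ell)=f''/f$ gives $U''_\bv(0)>U''_{\bv[a]}(0)$. This proves the statement about $\Gamma$.

Condition (\ref{IC}) for $\bv$ now implies (\ref{IC}) for $\bv[a]$. Finally, the pairs $(a,x^*)\in[\frac1n,1]\times[0,\bar x]$ for which $x^*$ is an equilibrium under $\bv[a]$ form a closed set that contains $(\frac1n,0)$. The highest such $x^*$ is therefore attained.
\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:ceiling}}
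For $\theta=0$, $\Gamma_\bv$ is linear in $\bv\in\R^n$ and bounded by $\max_r|v_r|\int|f''|$. Hence $S$ is continuous in $\bv$. The schedule $\bv[\frac1n]=\bv^n$ has constant $U$, so its $S$ is zero. For $a>\frac1n$ the slope is positive and $U$ is bounded, so $\Gamma(\Delta)>0$ for very negative $\Delta$, and $S(\bv[a])>0$.

Let $a'<a$, and let $s\in[0,1)$ be the ratio of the slope of $\bv[a']$ to that of $\bv[a]$. The schedule $s\bv[a]+(1-s)\bv^n$ has the same slope as $\bv[a']$. By Theorem \ref{thm:ranks},
\[
S(\bv[a'])\le S\big(s\bv[a]+(1-s)\bv^n\big)=s\,S(\bv[a])<S(\bv[a]).
\]
By Lemma \ref{lem:quadratic}, $\bv[a]$ has a symmetric pure equilibrium if and only if $a\le a^*$, and its effort is strictly increasing in $a$. Theorem \ref{thm:ranks} then shows that $\bv[a^*]$ is optimal.

Any other optimal schedule $\bv$ must have the same slope as $\bv[a^*]$. If $a^*=1$, this is impossible, since only $\bv^1$ has slope $A_1$. If $a^*<1$, the continuous function $\Gamma_{\bv[a^*]}$ vanishes at infinity and so attains its positive supremum $c_0\sigma^2$. Under strict regularity, $\Gamma_\bv$ is strictly larger at that point, so $\bv$ has no symmetric pure equilibrium.
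\end{proof}

\begin{proof}{\bf of Lemma \ref{lem:pool}}
Let $M$ and $m\ge0$ be the level and slope of $q$. If $M=0$, take $\pi=0$. Otherwise, (\ref{border}) gives $0<M\le\Omega(-\infty)$, so there is $\tau\in[-\infty,\infty)$ with $\Omega(\tau)=M$. For $s\in[-\infty,\infty]$, define
\[
q^s=\frac{M}{\Omega(s)}\,q_{s,s}\quad\text{if }s\le\tau,\qquad\qquad q^s=q_{\tau,s}\quad\text{if }s\ge\tau.
\]
The two definitions agree at $s=\tau$, and each $q^s$ has one of the required forms. It has level $M$, is constant on $(s,\infty)$, and satisfies
\begin{align}
\label{tail}
\int_t^\infty q^s\dd F=\min\{M,\Omega(t)\}\ge\int_t^\infty q\dd F\qquad\text{for }t\le s.
\end{align}

Since $0\le q^s\le1$, dominated convergence shows that the slope of $q^s$ is continuous in $s$ on $[-\infty,\infty]$. At $s=-\infty$, the function $q^s$ is constant and the slope is zero. At $s=\infty$, (\ref{tail}) holds for all $t$, so the slope is at least $m$ by identity (\ref{parts}) with $\psi=\ell$. Choose $s$ at which the slope equals $m$, and let $\hat q=q^s$ and $D=q-\hat q$.

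By (\ref{tail}), $T(t)=\int_t^\infty D\dd F\le0$ for $t\le s$. For $t>s$, the ratio $T(t)/\bar F(t)$ equals $\E[q(\epsilon)\mid\epsilon>t]$ minus a constant, and so is nondecreasing. Thus $T$ stays positive once it becomes positive. Lemma \ref{lem:crossing} with $\varphi(\ell)=L_\Delta$ completes the proof.
\end{proof}

\begin{proof}{\bf of Theorem \ref{thm:schemes}}
Let ${\bf X}=(X_1,\dots,X_n)$ be the possibly random efforts in an equilibrium of a pay scheme $w$. They are independent of the shocks ${\boldsymbol\epsilon}$ and are at most $\bar x$. Let $X$ be the effort of an agent chosen uniformly at random. Extend $c$ by zero to negative arguments.

\medskip\noindent{\bf Step 1: Averaging.} Define
\[
q(t)=\frac1n\sum_{i=1}^n\E\big[w_i({\bf X}+\sigma{\boldsymbol\epsilon})\mid\epsilon_i=t\big],
\]
where the expectation integrates over ${\bf X}$ and the other agents' shocks. This function is nondecreasing and takes values in $[0,1]$. It satisfies (\ref{border}) with $W=F^{n-1}$, because
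\[
n\int_t^\infty q\dd F=\E\sum_iw_i\mathbf 1_{\{\epsilon_i>t\}}\le\Pr\big(\max_i\epsilon_i>t\big)=1-F(t)^n=n\Omega(t).
\]
Agent $i$ does not gain by replacing $X_i$ with $\max\{X_i+\sigma\Delta,0\}$. By monotonicity, this deviation pays at least as much as shifting her output by $\sigma\Delta$. Averaging over $i$ gives
\begin{align}
\label{avg}
U_q(\Delta)-U_q(0)\le\E\big[c(X+\sigma\Delta)-c(X)\big]\qquad\text{for all }\Delta\in\R.
\end{align}

\noindent{\bf Step 2: A common effort.} We find $\hat x\ge\E X$ such that
\begin{align}
\label{pure}
\E\big[c(X+h)-c(X)\big]\le c(\hat x+h)-c(\hat x)\qquad\text{for all }h\in\R.
\end{align}
In part (i), $X$ is constant and we take $\hat x=x^*$. Under Condition C, define $\hat x$ by $c'(\hat x)=\E c'(X)$. Since $c'$ is convex and strictly increasing on $\R_+$, we have $\hat x\ge\E X$.

For $s\in\R$, define a continuous function $\phi_s$ on $\R_+$ by $\phi_s(c'(x))=c'(x+s)$. Where $x>0$ and $x+s>0$, its derivative is $c''(x+s)/c''(x)$. Because $c''$ is log-concave, this ratio is nonincreasing in $x$ for $s>0$ and nondecreasing in $x$ for $s<0$. In the latter case, $\phi_s$ is zero where $x+s\le0$. Thus $\phi_s$ is concave for $s>0$ and convex for $s<0$. Jensen's inequality gives
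\[
\E c'(X+s)\le c'(\hat x+s)\ \text{ for }s>0,\qquad \E c'(X+s)\ge c'(\hat x+s)\ \text{ for }s<0.
\]
Integrating over $s$ from $0$ to $h$ proves (\ref{pure}) for both signs of $h$.

\medskip\noindent{\bf Step 3: Two thresholds.} By (\ref{avg}) and (\ref{pure}), $U_q$ satisfies (\ref{IC}) at $\hat x$. Hence so does $U_{\hat q}$, with $\hat q$ from Lemma \ref{lem:pool}. If $\hat q=q_{t_0,t_1}$, then $\hat x$ is an equilibrium of the standard-and-cap scheme with $y_j=\hat x+\sigma t_j$.

It remains to treat $\hat q=\pi q_{t,t}$. If $\hat q$ is constant, the equal split $q_{-\infty,-\infty}$ also satisfies (\ref{IC}). Otherwise, $\hat q$ has a single jump at a finite $t$ and a slope $m>0$, and
\begin{align}
\label{step}
U_{\hat q}(\Delta)-U_{\hat q}(0)=m\int_0^\Delta L_s(t)\dd s.
\end{align}
As $f$ is log-concave, $L_s(t)$ is increasing in $t$ for $s>0$ and decreasing in $t$ for $s<0$. For fixed $m$, the right-hand side of (\ref{step}) is therefore nondecreasing in $t$, for every $\Delta$.

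The slope of $q_{t',t'}$ is $\Omega(t')f(t')/\bar F(t')$. It is continuous in $t'$, is at least $m$ at $t'=t$, and tends to zero as $t'\to-\infty$. So it equals $m$ at some $t'\le t$. Formula (\ref{step}) also applies to $q_{t',t'}$, with $t'$ in place of $t$, and shows that $q_{t',t'}$ satisfies (\ref{IC}) at $\hat x$. This proves parts (i) and (ii).

\medskip\noindent{\bf Step 4: Existence.} For each $\Delta$, dominated convergence shows that $U_{q_{t_0,t_1}}(\Delta)$ is continuous on the compact set $-\infty\le t_0\le t_1\le\infty$. The triples $(t_0,t_1,x^*)$ with $x^*\in[0,\bar x]$ that satisfy (\ref{IC}) thus form a compact set, which contains $(-\infty,-\infty,0)$. The largest $x^*$ is attained, and part (iii) follows from part (ii).
\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:cap}}

\noindent{\bf Part (i)}: The first statement follows from Theorem \ref{thm:schemes} and Lemma \ref{lem:quadratic}. The slope of any symmetric scheme is
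\[
\tfrac1n\E\sum_iw_i\ell(\epsilon_i)\le\tfrac1n\E\max\{0,\ell(\epsilon_1),\dots,\ell(\epsilon_n)\},
\]
and $q_{t_m,\infty}$ attains this bound. Its $S$ is finite, so it is feasible for large $\sigma$.

\medskip\noindent{\bf Part (ii)}: Zero effort yields a nonnegative payoff, so in any equilibrium $\sum_i\E c(X_i)\le1$. Jensen's inequality gives the bound.

Now fix $x\in(0,c^{-1}(\frac1n))$ and choose $B>t_m$ with $F(B)/n>c(x)$. The scheme $q_{t,t}$ has $U(\Delta)=\Omega(t)\bar F(t-\Delta)/\bar F(t)$ and slope $m(t)=\Omega(t)f(t)/\bar F(t)$. For small $\sigma$, choose $t<t_m$ with $m(t)=\sigma c'(x)$. Then $t\to-\infty$ as $\sigma\to0$. We check that no deviation from $x$ is profitable for small $\sigma$.
\begin{itemize}
\item On $\Delta\ge t-t_m$, $U$ is concave, so the first-order condition is sufficient.
\item For $t-B\le\Delta<t-t_m$, the loss in pay is at least $U(0)-U(t-t_m)$, which tends to $F(t_m)/n>0$. The saving in cost is at most $m(t)(B-t)$, which tends to zero because $|t|f(t)\to0$.
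\item For $\Delta<t-B$, the loss in pay is at least $U(0)-U(t-B)$, which tends to $F(B)/n$. The saving in cost is at most $c(x)<F(B)/n$.
\end{itemize}

\noindent{\bf Part (iii)}: Let $C=1/(nA_{n-1})$, with $A_r$ and $\alpha_r$ as in the proof of Theorem \ref{thm:ranks}. For a prize schedule,
\[
U(0)-U(-\infty)=\frac1n\sum_{r<n}\alpha_r\le Cm.
\]
For $q_{t_0,\infty}$ with $t_0<\infty$, the ratio $m/U(0)$ is the mean of $\ell$ under the measure $W\dd F$ conditioned on $t\ge t_0$. It is at least the unconditional mean $nA_1$, so again $U(0)-U(-\infty)\le Cm$; for $t_0=\infty$ both sides are zero. The deviation to zero effort then gives $c_0(x^*)^2/2\le Cm=Cc_0\sigma x^*$, so $x^*\le2C\sigma$.
\end{proof}

\begin{proof}{\bf of Theorem \ref{thm:loss}}
Let $x^*$ be a symmetric pure equilibrium, and let $q(t)$ be an agent's probability of winning when her output is $x^*+\sigma t$. Take $W=b_1+\dots+b_k$, the probability of being among the top $k$. Then
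\[
n\Omega(t)=\E\min\big\{k,\ \#\{i:\epsilon_i>t\}\big\},
\]
which bounds the expected number of prizes that any rule gives to agents with shocks above $t$. Hence $q$ satisfies (\ref{border}).

For this $W$, the function $q_{t_0,t_1}$ is the winning probability under the standard-and-cap rule with $y_j=x^*+\sigma t_j$. The function $\pi q_{t,t}$ arises when the thresholds coincide and the award is canceled with probability $1-\pi$. Take $\hat q$ from Lemma \ref{lem:pool}. By (\ref{utility}), the benefit from effort $x^*+\sigma\Delta$ changes from $g(U_q(\Delta))/k$ to $g(U_{\hat q}(\Delta))/k$. Since $g$ is increasing, it is unchanged at $\Delta=0$ and weakly lower elsewhere. Therefore (\ref{IC}) continues to hold.
\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:weak}}
For $n=2$ every schedule is a ceiling schedule, so let $n\ge3$. Let $A_r(\theta)$ and $\Gamma_r(\Delta,\theta)$ be the slope and the function (\ref{Gamma}) for $\bv^r$. Both are continuous in their arguments, because $P_r$ is twice continuously differentiable. For small $\theta$, $A_r(\theta)$ remains strictly decreasing in $r$. For $2\le r\le n-1$, we can then define $s=s_r(\theta)\in(0,1)$ by $A_r=sA_{r-1}+(1-s)A_{r+1}$.

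At $\theta=0$, the schedule $s\bv^{r-1}+(1-s)\bv^{r+1}$ differs from the ceiling schedule $\bv^r$ and has the same slope. Theorem \ref{thm:ranks} gives
\[
\Gamma_r<s\Gamma_{r-1}+(1-s)\Gamma_{r+1}\qquad\text{for all }\Delta.
\]
By compactness, there is $\bar\theta>0$ such that these inequalities hold for all $|\Delta|\le\bar x/\sigma$ and $\theta\le\bar\theta$. For such $\Delta$ and $\theta$, the piecewise linear function through the points $(A_r,\Gamma_r)$ is convex.

Let $\bv=\sum_r\alpha_r\bv^r$. Some convex combination of two adjacent schedules $\bv^k$ and $\bv^{k+1}$ has the same slope $\sum_r\alpha_rA_r$, and this combination is a ceiling schedule $\bv[a]$. By the linearity of (\ref{Uv}) and Jensen's inequality, $\Gamma_{\bv[a]}\le\sum_r\alpha_r\Gamma_r=\Gamma_\bv$ for $|\Delta|\le\bar x/\sigma$. Thus, if $x^*$ is an equilibrium under $\bv$, no deviation to an effort in $[0,\bar x]$ is profitable under $\bv[a]$. Higher efforts are dominated by zero effort.
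\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:reversal}}
Under Gumbel noise, the probability of ranking first is $P(\Delta)=e^\Delta/(e^\Delta+n-1)$. It satisfies $P'=P(1-P)$, so under winner-take-all $U=g(P)=P-\theta P'$. The function (\ref{Gamma}) is therefore $\Gamma_0-\theta\Lambda$, where
\[
\Gamma_0(\Delta)=2\int_0^1(1-s)P''(s\Delta)\dd s,\qquad \Lambda(\Delta)=\frac{2[P'(\Delta)-P'(0)-P''(0)\Delta]}{\Delta^2}.
\]
With $\Lambda(0)=P'''(0)$, both functions are continuous and vanish at $\pm\infty$. Let $S_\theta=\sup_\Delta(\Gamma_0-\theta\Lambda)$.

We have $P'''=P'(1-6P+6P^2)$, which is positive when $P\le\frac15$. Since $P(0)=\frac1n\le\frac15$, the function $P''$ is strictly increasing on $(-\infty,\eta)$ for some $\eta>0$. Hence $\Gamma_0(\Delta)<\Gamma_0(0)$ for $\Delta<0$, and $\Gamma_0(\Delta)>\Gamma_0(0)$ for small $\Delta>0$. It follows that $S_0>P''(0)>0$ and that the maximizers of $\Gamma_0$ form a nonempty compact subset of $(0,\infty)$.

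At a maximizer, $\Gamma_0'(\Delta)=0$ gives $P'(\Delta)-P'(0)=S_0\Delta$. Therefore
\[
\Lambda(\Delta)=\frac{2[S_0-P''(0)]}{\Delta}>0.
\]
So $\Lambda$ is bounded below by a positive constant on a neighborhood of the maximizers. Outside this neighborhood, $\Gamma_0$ is bounded away from $S_0$, and $\Lambda$ is bounded. Thus $S_\theta<S_0$ for all small $\theta>0$.

Take $\theta$ small enough that also $A_1(\theta)>A_r(\theta)$ for all $r>1$, and take any $\sigma$ with $S_\theta<c_0\sigma^2<S_0$. With loss aversion $\theta$, winner-take-all has a symmetric pure equilibrium by Lemma \ref{lem:quadratic}, and its slope is strictly higher than that of any other schedule. It is therefore uniquely optimal. With $\theta=0$, Proposition \ref{prop:ceiling} shows that the unique optimal schedule has $a^*<1$, and hence at least two positive prizes.
\end{proof}

\end{document}
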